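\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\II}{\mathbf{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{Gradient bounds and quasilinear Riccati type equations with measure data reaching the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacitary criterion for the Dirichlet problem $-\Delta_pu=|\nabla u|^q+\mu$ is known to be sharp for compactly supported measures on flat domains. We consider arbitrary nonnegative Radon measures. For $q>p$, solvability is shown to be equivalent, up to constants, to a trace inequality for test functions vanishing on the boundary, and the Hardy domains on which this holds are determined exactly. A two-sided $L^q$ gradient bound is obtained on the same domains. For $q\le p$ and $p\ne2$, no capacity or trace inequality characterizes solvability, even in a ball. Nevertheless, if $q$ is close to $p$, the same trace inequality characterizes the averages of solvable data. This last statement is false for $p=2$.
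\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with two Dirichlet problems for the $p$-Laplacian whose data may accumulate at the boundary. We first want a gradient estimate, sharp from both sides, for
\begin{equation}\label{P}
-\Delta_pu=\mu\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om .
\end{equation}
Our main aim is then to decide whether capacities can describe the data of the Riccati type equation
\begin{equation}\label{R}
-\Delta_pu=|\nabla u|^q+\mu\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om .
\end{equation}
Throughout, $n\ge2$, $1<p\le n$, $q>p-1$, and $\Om\subset\RR^n$ is a bounded domain which is regular for the Dirichlet problem for $\Delta_p$. The datum $\mu$ is a nonnegative Radon measure in $\Om$, not necessarily finite. We write $d(x)={\rm dist}(x,\partial\Om)$ and
\begin{equation*}
\kappa=q-p+1,\qquad s=\frac q\kappa,\qquad s'=\frac{s}{s-1}=\frac{q}{p-1},\qquad\theta=\frac{q-p}{\kappa}.
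\end{equation*}
We shall often use that $\theta(p-1)=p-s$ and $\theta q=q-s$.

The known theory of \eqref{R} rests on the condition
\begin{equation}\label{oldcap}
\mu(K)\le c\,{\rm Cap}_{1,s}(K)\qquad\text{for all compact }K\subset\Om,
\end{equation}
where ${\rm Cap}_{1,s}$ is the capacity of $W^{1,s}(\RR^n)$. It was introduced for $p=2$ by Hansson, Maz'ya and Verbitsky \cite{HMV}, and the quasilinear problem is raised in \cite{BGV}. On sufficiently flat domains, \eqref{oldcap} with small $c$ gives a solution. This is due to Phuc \cite{Ph1,Ph2} for $p>2-\frac1n$, and to Nguyen and Phuc \cite{NP1} for $\frac{3n-2}{2n-1}<p\le2-\frac1n$. The remaining values of $p$ and $q$ are treated in \cite{NP2,NP3,NP4}. In these works \eqref{oldcap} is necessary only when $\mu$ has compact support, with a constant that depends on the support. For $p=q=2$ the effect of the boundary was determined by Frazier and Verbitsky \cite{FV}.

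The condition that is necessary for every datum is weaker. Let $[\mu]\in[0,\infty]$ be the best constant in the trace inequality
\begin{equation}\label{trace}
\int_\Om|\varphi|^sd\mu\le[\mu]\int_\Om|\nabla\varphi|^sdx,\qquad\varphi\in C_c^\infty(\Om).
\end{equation}
By a theorem of Maz'ya \cite{Ma}, finiteness of $[\mu]$ amounts to \eqref{oldcap} with the capacity of $K$ taken relative to $\Om$. We call $\Om$ a \emph{Hardy domain} if $[d^{-s}dx]<\infty$. Every Lipschitz domain is one.

Flatness of the boundary will be replaced by the following quantity.

\begin{definition}
Let $0\le\alpha\le1$. The domain $\Om$ has property $(D_\alpha)$ if there is a constant $C$ such that
\[
h(x)\le C\,(|x-\xi|/r)^\alpha,\qquad x\in\Om\cap B_r(\xi),
\]
whenever $\xi\in\partial\Om$, $r>0$, and $h:\Om\cap B_r(\xi)\to[0,1]$ is $p$-harmonic and vanishes continuously on $\partial\Om\cap B_r(\xi)$. We let $\alpha(\Om)$ be the supremum of such $\alpha$, and set
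\[
q(\Om)=p-1+\frac1{1-\alpha(\Om)}\in[p,\infty].
\]
\end{definition}

Thus $q<q(\Om)$ means that $\theta<\alpha(\Om)$. One has $q(\Om)>p$ if the complement of $\Om$ is uniformly $p$-thick \cite[Chapter 6]{HKM}.

Suppose next that, for all $\xi\in\partial\Om$ and $r\le R_0$, the set $\Om\cap B_r(\xi)$ lies in a half-space $\{(x-\xi)\cdot e>-\delta r\}$, $|e|=1$. Comparison in a half-ball gives $h\le C(n,p)\delta$ on $\Om\cap B_{\delta r}(\xi)$. Iterating, we find that $q(\Om)$ exceeds any given number once $\delta$ is small. This covers the Reifenberg flat domains of \cite{NP1}, and it shows that $q(\Om)=\infty$ for $C^1$ domains and for convex domains.

Solutions are understood as follows. Gradients of $p$-superharmonic functions are defined through truncations.

\begin{definition}
A \emph{local solution} of \eqref{R} is a nonnegative $p$-superharmonic function $u$ in $\Om$ with $|\nabla u|^q\in L^1_\loc(\Om)$ which satisfies the equation in $\mathcal D'(\Om)$. It is a \emph{solution} if, in addition,
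\begin{itemize}
\item for $q>p$: $u\in C(\overline\Om)$ and $u=0$ on $\partial\Om$;
\item for $q\le p$: the only nonnegative $p$-harmonic minorant of $u$ is $0$.
\end{itemize}
A measure $\mu$ is \emph{admissible} if \eqref{R} has a solution with datum $\ep\mu$ for some $\ep>0$.
\end{definition}

Our first result involves the Riesz potential truncated at the distance to the boundary,
\[
\II\mu(x)=\int_0^{d(x)/8}\frac{\mu(B_t(x))}{t^{n-1}}\frac{dt}t .
\]

\begin{theorem}\label{T-grad}
Let $p<q<q(\Om)$. Problem \eqref{P} has a solution $u\in W^{1,q}_0(\Om)$ if and only if $\II\mu\in L^{s'}(\Om)$, and then
\begin{equation}\label{twosided}
C^{-1}\int_\Om(\II\mu)^{\frac q{p-1}}dx\le\int_\Om|\nabla u|^qdx\le C\int_\Om(\II\mu)^{\frac q{p-1}}dx,
\end{equation}
where $C=C(n,p,q,\Om)$.
\end{theorem}

The Muckenhoupt--Wheeden type bounds of \cite{Ph2,NP1} allow weights and general operators, which \eqref{twosided} does not. On the other hand, \eqref{twosided} needs no flatness, applies to infinite measures, and can be reversed.

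For $q>p$ we can characterize both the data and the domains for \eqref{R}.

\begin{theorem}\label{T-super}
Let $q>p$. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $q<q(\Om)$.
\item[\rm(b)] $\Om$ is a Hardy domain, and there is $c_0>0$ such that \eqref{R} has a solution whenever $[\mu]\le c_0$.
\item[\rm(c)] The measure $d^{-s}dx$ is admissible.
\end{itemize}
If they hold, then $\mu$ is admissible if and only if $[\mu]<\infty$. Moreover, $c_0$ can be chosen so that the solution in {\rm(b)} belongs to $W^{1,q}_0(\Om)$ whenever $\mu$ is finite.
\end{theorem}

For finite $\mu$ this solution has finite energy, so it is a renormalized solution in the sense of \cite{DMOP}, as in \cite{NP1}.

For $q\le p$ the trace inequality is no longer sufficient. Yet if $p\neq2$, it remains the exact condition for being an average of solvable data.

\begin{theorem}\label{T-average}
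Let $p\ne2$ and let $\Om$ be a $C^1$ domain. There is $q_0=q_0(n,p)<p$ with the following property. If $q_0\le q\le p$, then $[\mu]<\infty$ if and only if there are $\ep>0$, a probability space $(X,\mathbb P)$ and nonnegative measures $\mu_\omega$, $\omega\in X$, such that
\[
\ep\mu=\int_X\mu_\omega\,d\mathbb P(\omega)
\]
and \eqref{R} has a solution with datum $\mu_\omega$ for every $\omega$.
\end{theorem}

\begin{remark}
This fails for $p=2$ in a ball. Indeed, let $q\le2$, so that $s\ge2$, and put $a_k(\nu)=2^{k(1-s)}\nu(\{2^{-k}<d\le2^{1-k}\})$. If $\nu$ is a solvable datum, then $a_k(\nu)\le C$ by Lemma \ref{L-nec} below, and $a_k(\nu)\to0$ because $\int d\,d\nu<\infty$. By dominated convergence, no multiple of $d^{-s}dx$ is an average of such data.
\end{remark}

Capacitary conditions and weighted trace inequalities are all of the form
\begin{equation}\label{linear}
\sup_{F\in\mathcal F}\int_\Om F\,d\mu<\infty,
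\end{equation}
where $\mathcal F$ is a family of Borel functions $F:\Om\to[0,\infty]$.

\begin{corollary}\label{C-dich}
Let $p\ne2$ and let $\Om$ be a $C^1$ domain.
\begin{itemize}
\item[\rm(i)] Admissibility is equivalent to some condition \eqref{linear} if and only if $q>p$.
\item[\rm(ii)] Let $p<n$, and let $q<p$ be sufficiently close to $p$. Then no condition \eqref{linear} characterizes the nonnegative $f\in L^1(\Om)$ for which \eqref{R} has a renormalized solution with datum $\ep f$ for some $\ep>0$.
\end{itemize}
\end{corollary}

Let us comment on the proofs. The main tool is Proposition \ref{P-main}, which bounds solutions of \eqref{P} by a \emph{barrier} using only the masses of Whitney balls. A barrier need not satisfy any differential inequality. The notion is a discrete relative of the strong barriers of Ancona \cite{An} and Hara \cite{Ha}, and Hara used his to solve \eqref{P} for data that are singular at the boundary. The local part of the fixed point argument follows \cite{MV,HMV}. The universal H\"older exponent $\theta$ for $q>p$ is known; see \cite{DP}.

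For Theorem \ref{T-average} we construct random barriers of order $d^\theta$ with $\theta\le0$. The building block, and the idea of a lacunary construction with a stopping rule, come from Wolff \cite{Wo}. Llorente, Manfredi and Wu \cite{LMW} used the same block to show that $p$-harmonic measure is not subadditive.

Some questions are left open. We treat only $\Delta_p$ and nonnegative data. For $q\le p$ we give a sufficient nonlinear condition for admissibility (Theorem \ref{T-exist}), but not a characterization. For finite measures, Corollary \ref{C-dich}(ii) covers only $q$ near $p$.

Section \ref{S2} contains the local estimates and the barrier principle. Theorem \ref{T-grad} is proved in Section \ref{S3} and Theorem \ref{T-super} in Section \ref{S4}. Section \ref{S5} is devoted to Theorem \ref{T-average} and Corollary \ref{C-dich}.

\section{Local interior and boundary estimates}\label{S2}

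We write $B_x=B_{d(x)/2}(x)$ and $u_*(x)=\inf_{B_{d(x)/8}(x)}u$. We let $\chi_j$ be the indicator function of $\{d>1/j\}$, and $I_1\nu=|\cdot|^{1-n}*\nu$. Three standard facts will be used; see \cite{HKM,MZ,KM}.
\begin{itemize}
\item[(S1)] If $u\ge0$ is $p$-superharmonic in $B_{4R}$ and $0<\gamma<\frac{n(p-1)}{n-1}$, then
\[
\Big(\fint_{B_{2R}}(u+R|\nabla u|)^\gamma\Big)^{1/\gamma}\le C\inf_{B_R}u.
\]
\item[(S2)] If $v\ge0$ is a subsolution in $B_{2R}$ and $t>0$, then
\[
\sup_{B_R}v+R\Big(\fint_{B_R}|\nabla v|^p\Big)^{1/p}\le C\Big(\fint_{B_{2R}}v^t\Big)^{1/t}.
\]
\item[(S3)] Let $u_j\ge0$ be $p$-superharmonic in a domain, with bounded infima over some compactly contained ball. Then a subsequence converges a.e., together with the gradients, to a $p$-superharmonic function, and the Riesz measures converge weakly. The limit is $p$-harmonic if its Riesz measure vanishes.
\end{itemize}

\begin{lemma}\label{L-point}
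If $0\le u\in W^{1,p}_\loc(\Om)$ and $-\Delta_pu=f$ with $0\le f\in L^\infty_\loc(\Om)$, then
\[
|\nabla u|^{p-1}\le C\,\II f+C(u_*/d)^{p-1}\quad\text{in }\Om,\qquad C=C(n,p).
\]
\end{lemma}

\begin{proof}
We have $u\in C^1(\Om)$, and for $B_R(x)\Subset\Om$,
\[
|\nabla u(x)|\le C\Big(\int_0^R\int_{B_t(x)}f\,dy\,\frac{dt}{t^n}\Big)^{\frac1{p-1}}+C\Big(\fint_{B_R(x)}|\nabla u|^\gamma\Big)^{1/\gamma}
\]
with some $\gamma=\gamma(n,p)<\frac{n(p-1)}{n-1}$. This is proved in \cite{KuM} for $p\ge2$, in \cite{DM} for $2-\frac1n<p<2$, and in \cite{DZ,NP4} for the remaining $p$. Take $R=d(x)/8$ and use (S1).
\end{proof}

Let $[\mu]_\loc\le[\mu]$ be the best constant in \eqref{trace} for functions $\varphi$ supported in some ball $B_{3d(x)/4}(x)$. By a partition of unity, replacing $3/4$ with another number in $(0,1)$ changes it by a bounded factor. Clearly
\begin{equation}\label{morrey}
\mu(B_r(x))\le C[\mu]_\loc\,r^{n-s},\qquad r\le d(x)/2 .
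\end{equation}
The next lemma is a local form of an inequality of Maz'ya and Verbitsky \cite{MV}.

\begin{lemma}\label{L-MV}
For $x\in\Om$ and $d=d(x)$,
\begin{align}
\int_{B_{d/8}(x)}(\II\mu)^{s'}dy&\le C[\mu]_\loc^{s'-1}\mu(B_x),\label{MV1}\\
\II\big[(\II\mu)^{s'}\big](x)&\le C[\mu]_\loc^{s'-1}\big(\II\mu(x)+d^{1-n}\mu(B_x)\big).\label{MV2}
\end{align}
\end{lemma}

\begin{proof}
All balls are centered at $x$. Let $t\le d/4$, let $0\le g\in C_c^\infty(B_t)$, and let $\zeta\in C_c^\infty(B_{3t})$ be a standard cut-off equal to $1$ on $B_{2t}$. Then $\|\nabla(\zeta I_1g)\|_{L^s}\le C\|g\|_{L^s}$. By duality,
\begin{equation}\label{dual}
\|I_1(\mu|_{B_{2t}})\|_{L^{s'}(B_t)}\le C\sup\Big\{\int_{B_{2t}}\varphi\,d\mu:\ 0\le\varphi\in C_c^\infty(B_{3t}),\ \|\nabla\varphi\|_{L^s}\le1\Big\}.
\end{equation}
By H\"older's inequality the right-hand side is at most $C[\mu]_\loc^{1/s}\mu(B_{2t})^{1/s'}$. The choice $t=d/4$ gives \eqref{MV1}.

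Put $T(t)=\int_t^{d/4}\mu(B_{2\tau})\tau^{-n}d\tau$. For $t\le d/8$ we have $\II\mu\le CI_1(\mu|_{B_{2t}})+T(t)$ on $B_t$. Hence
\[
\II\big[(\II\mu)^{s'}\big](x)\le C[\mu]_\loc^{s'-1}T(0)+C\int_0^{d/4}T^{s'}dt .
\]
By \eqref{morrey}, $tT(t)^{s'-1}\le C[\mu]_\loc^{s'-1}$. The last integral equals $s'\int_0^{d/4} tT^{s'-1}|T'|\,dt$, so it is at most $C[\mu]_\loc^{s'-1}T(0)$. This proves \eqref{MV2}.
\end{proof}

We shall approximate $\mu$ by $\mu_j=\varrho_j*(\chi_j\mu)\in C_c^\infty(\Om)$, where $\varrho_j$ is a mollifier of very small radius. If that radius is small enough in terms of $j$ and $\mu$, then
\begin{equation}\label{approx}
\II\mu_j\le\varrho_j*\II\mu+\frac1j,\qquad[\mu_j]_\loc\le C[\mu]_\loc,\qquad\mu_j(B_x)\le\mu(B_{3d(x)/4}(x)).
\end{equation}
Indeed, only points with $d(x)\ge1/(4j)$ matter, and $\mu_j$ is an average of small translates of $\chi_j\mu$. Also $\mu_j\to\mu$ in $\mathcal D'(\Om)$.

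\begin{lemma}\label{L-nec}
If $u$ is a local solution of \eqref{R}, then $[\mu]+[\,|\nabla u|^qdx]\le C(p,q)$. If $q>p$, then also
\begin{equation}\label{holder}
|u(x)-u(y)|\le C(n,p,q)|x-y|^\theta,\qquad|x-y|\le d(x)/8 .
\end{equation}
\end{lemma}

\begin{proof}
Testing with $|\varphi|^s$ and using Young's inequality, we get
\begin{align*}
\int|\varphi|^s(|\nabla u|^qdx+d\mu)&\le s\int|\nabla u|^{p-1}|\varphi|^{s-1}|\nabla\varphi|\\
&\le\frac12\int|\varphi|^s|\nabla u|^q+C\int|\nabla\varphi|^s.
\end{align*}
Estimate \eqref{holder} follows from \eqref{morrey} and Morrey's lemma, since $1-s/q=\theta$.
\end{proof}

We now turn to the boundary. For $K\ge2$ and $x\in\Om$, let $N_K(x)$ be the component containing $x$ of the set
\[
\{y\in\Om:\ |y-x|<Kd(x),\ d(y)>d(x)/K\}.
\]

\begin{definition}\label{D-barrier}
A Borel function $V:\Om\to(0,\infty)$ is a \emph{$K$-barrier} if there is a set $S\subset\Om$, meeting $N_K(x)$ for every $x\in\Om$, such that:
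\begin{itemize}
\item[(B1)] $K^{-1}V(x)\le V\le KV(x)$ on $B_x$ for every $x\in\Om$;
\item[(B2)] $\inf_\Om V/d^\alpha>0$ for some $\alpha$ for which $(D_\alpha)$ holds;
\item[(B3)] if $x\in S$, $h\ge0$ is $p$-harmonic in $N_K(x)$, and $h\le V$ on $S\cap N_K(x)$, then $h(x)\le(1-\frac1K)V(x)$.
\end{itemize}
\end{definition}

These properties persist when $K$ is increased. To a barrier we associate the function $W=(V/d)^{p-1}$.

\begin{proposition}\label{P-main}
Let $V$ be a $K$-barrier and $\lambda>0$. Let $f\ge0$ be bounded, with compact support in $\Om$, and suppose that
\[
\int_{B_x}f\,dy\le\lambda W(x)d(x)^{n-1}\qquad\text{for all }x\in\Om.
\]
Then the solution $u\in W^{1,p}_0(\Om)$ of $-\Delta_pu=f$ satisfies
\[
u_*\le C_0\lambda^{\frac1{p-1}}V,\qquad|\nabla u|^{p-1}\le C_0(\II f+\lambda W),
\]
where $C_0=C_0(n,p,K)$.
\end{proposition}

\begin{proof}
Fix a small $\eta=\eta(n,p,K)>0$ and put
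\[
\underline u(y)=\inf_{B_{\eta d(y)}(y)}u,\qquad m=\sup_S\underline u/V.
\]
The function $u$ is bounded, vanishes continuously on $\partial\Om$, and is $p$-harmonic near $\partial\Om$. Hence $m<\infty$ by (B2).

We claim that $m\le1$ if $\lambda\le\lambda_0(n,p,K)$. By (S1), applied along a chain of balls joining $x$ to a point of $S\cap N_K(x)$, the claim gives $u_*\le CV$. Homogeneity and Lemma \ref{L-point} then finish the proof.

If the claim fails, there are $\Om_j,V_j,S_j,u_j$ as above with $\lambda_j\to0$ and $1<m_j<\infty$. Choose $x_j\in S_j$ with $\underline u_j(x_j)\ge(1-\frac1j)m_jV_j(x_j)$. After a translation and a dilation, $x_j=0$ and $d(x_j)=1$. Put
\[
v_j=\frac{u_j}{m_jV_j(0)},\qquad N_j=N_K(x_j).
\]
Along a subsequence, $\overline{N_j}$ converges in the Hausdorff distance to a connected compact set. Let $G$ be the open $\frac1{2K}$-neighborhood of this set. For large $j$ the domain $G$ lies in $\Om_j$, at distance at least $\frac1{4K}$ from $\partial\Om_j$.

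By (B1), $V_j\le CV_j(0)$ on $G$. So the Riesz measure of $v_j$ has mass at most $C\lambda_j$ in $G$. Since $1-\frac1j\le\inf_{B_\eta}v_j\le1$, fact (S3) shows that a subsequence of $v_j$ converges a.e.\ in $G$ to a $p$-harmonic function $h\geq0$ with $h(0)\ge1$.

Let $y\in N_j$ and $B=B_{\eta d(y)}(y)$. The radius of $B$ lies between $\eta/K$ and $2K\eta$. On $2B$, the subsolution $(\inf_{2B}h-v_j)^+$ is bounded by $(h-v_j)^+$, which tends to $0$ in $L^1_\loc(G)$. By (S2) and the interior bound $|\nabla\log h|\le CK$,
\[
\underline v_j(y)\ge\inf_{2B}h-o(1)\ge e^{-CK^2\eta}h(y)-o(1),
\]
uniformly in $y\in N_j$. Moreover, $h$ is bounded away from zero on the sets $N_j$. For small $\eta$ and large $j$ we conclude that
\[
\Big(1-\frac1{2K}\Big)h\le\underline v_j\le\frac{V_j}{V_j(0)}\qquad\text{on }S_j\cap N_j .
\]
Now (B3) gives $(1-\frac1{2K})h(0)\le1-\frac1K$, which contradicts $h(0)\ge1$.
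\end{proof}

\begin{lemma}\label{L-power}
If $p<q<q(\Om)$, then $V=d^\theta$ is a $K$-barrier for some $K$.
\end{lemma}

\begin{proof}
Take $S=\Om$, and choose $\alpha>\theta$ such that $(D_\alpha)$ holds. Only (B3) needs proof. Let $\xi\in\partial\Om$ be a point nearest to $x$, let $K\ge4$, and put $r=Kd(x)/2$. Let $H$ be $p$-harmonic in $\Om\cap B_r(\xi)$ with boundary values $(2|y-\xi|/r-1)^+$.

At a boundary point $y$ of $N_K(x)\cap B_r(\xi)$, either $d(y)=d(x)/K$ or $|y-\xi|=r$. So if $h\le d^\theta$ is $p$-harmonic in $N_K(x)$, the comparison principle gives
\[
h(x)\le(d(x)/K)^\theta+r^\theta H(x)\le(K^{-\theta}+CK^{\theta-\alpha})\,d(x)^\theta .
\]
Since $0<\theta<\alpha$, this is at most $\frac12V(x)$ for large $K$.
\end{proof}

\section{Two-sided gradient bounds on non-flat domains}\label{S3}

\begin{proof}[Proof of Theorem \ref{T-grad}]
Suppose that $u\in W^{1,q}_0(\Om)$ solves \eqref{P}. Using the equation in \eqref{dual}, we find
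\[
\int_{B_{d(x)/8}(x)}(\II\mu)^{s'}\le C\int_{B_{3d(x)/4}(x)}|\nabla u|^q.
\]
Summing over a Whitney covering gives the first inequality in \eqref{twosided}.

For the second, assume first that $\mu=f\,dx$, with $f$ bounded and compactly supported. Let $u\in W^{1,p}_0(\Om)$ be the solution, and put
\[
X=\int_\Om(u/d)^q,\qquad Y=\int_\Om|\nabla u|^q,\qquad Z=\int_\Om(\II f)^{s'}.
\]
Lemma \ref{L-point} shows that $Y\le C(X+Z)$.

Let $U_i\in W^{1,p}_0(\Om)$ solve $-\Delta_pU_i=\chi_id^{-s}$. By Proposition \ref{P-main} and Lemma \ref{L-power}, $(U_i)_*+d|\nabla U_i|\le Cd^\theta$, and so $U_i\le Cd^\theta$. Comparison with a radial solution in $B_x$ gives $U_i\ge cd^\theta$ on the support of $f$ when $i$ is large.

For $\lambda>0$, test the equations for $u$ and $\lambda U_i$ with $\min\{(u-\lambda U_i)^+/\tau,1\}$, subtract, and let $\tau\to0$. Monotonicity of $\Delta_p$ yields
\[
\lambda^{p-1}\int_{\{u>\lambda U_i\}}\chi_id^{-s}\le\int_{\{u>\lambda U_i\}}f .
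\]
We multiply by $\lambda^{\kappa-1}$, integrate in $\lambda$, and let $i\to\infty$. The result is
\[
X\le C\int_\Om\varphi f<\infty,\qquad\text{where }\varphi=(u/d^\theta)^\kappa=d\,(u/d)^\kappa .
\]
Since $\kappa>1$, we have $|\nabla\varphi|+\varphi/d\le C(|\nabla u|+u/d)^\kappa$. Furthermore,
\[
\varphi(y)\le C\int_{B_{d(y)/20}(y)}\frac{(|\nabla\varphi|+\varphi/d)(x)}{|x-y|^{n-1}}\,dx .
\]
By Fubini's theorem and H\"older's inequality,
\[
X\le C\int_\Om(|\nabla u|+u/d)^\kappa\,\II f\le C(X+Y)^{1/s}Z^{1/s'}.
\]
Together with $Y\le C(X+Z)$, this gives $X+Y\le CZ$.

Now let $\II\mu\in L^{s'}(\Om)$, and apply this bound to the data $\mu_j$ of \eqref{approx}. By (S3) and Fatou's lemma, the limit $u$ solves the equation and satisfies
\[
\int_\Om\big(|\nabla u|^q+(u/d)^q\big)\le C\int_\Om(\II\mu)^{s'}.
\]
In particular $u\in W^{1,q}_0(\Om)$. Solutions in $W_0^{1,p}(\Om)$ are unique, so the proof is complete.
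\end{proof}

\section{Existence of solutions to Riccati type equations}\label{S4}

The following existence theorem holds for every $q>p-1$.

\begin{theorem}\label{T-exist}
Let $V$ be a $K$-barrier with $V\le Kd^\theta$. There is $\ep_0=\ep_0(n,p,q,K)>0$ such that \eqref{R} has a solution whenever, for some $0<\ep\le\ep_0$,
\begin{equation}\label{small}
[\mu]_\loc\le\ep\qquad\text{and}\qquad\mu(B_x)\le\ep\,V(x)^{p-1}d(x)^{n-p}\quad\text{for all }x\in\Om .
\end{equation}
\end{theorem}

\begin{proof}
The data $\mu_j$ of \eqref{approx} satisfy \eqref{small} with $C\ep$ in place of $\ep$, and we rename this number $\ep$. Put $g_j=\II\mu_j+\ep W$. The bound $V\le Kd^\theta$ gives $W^{s'-1}\le C/d$. Hence, by Lemma \ref{L-MV} and (B1),
\begin{equation}\label{gj}
\II(g_j^{s'})\le C_1\ep^{s'-1}g_j,\qquad\int_{B_x}g_j^{s'}\le C_1\ep^{s'}W(x)d(x)^{n-1}.
\end{equation}
Let $\Lambda=4C_0$, and take $\ep$ so small that $C_1\Lambda^{s'}\ep^{s'-1}\le1$. The set
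\[
E=\{F\in L^1(\Om):\ 0\le F\le\chi_j(\Lambda g_j)^{s'}\}
\]
is closed and convex, and it is bounded in $L^\infty(\Om)$.

For $F\in E$, let $u_F\in W^{1,p}_0(\Om)$ solve $-\Delta_pu_F=F+\mu_j$. By \eqref{gj} we have $\II(F+\mu_j)\le2g_j$, and Proposition \ref{P-main} applies with $\lambda=2\ep$. Therefore
\begin{equation}\label{uj}
(u_F)_*\le CV,\qquad|\nabla u_F|^{p-1}\le\Lambda g_j .
\end{equation}
Thus $F\mapsto\chi_j|\nabla u_F|^q$ maps $E$ into itself. This map is continuous and compact, by uniqueness and the interior $C^{1,\gamma}$ estimates. Schauder's theorem gives $u_j\in W^{1,p}_0(\Om)$, satisfying \eqref{uj}, such that
\begin{equation}\label{eqj}
-\Delta_pu_j=\nu_j:=\chi_j|\nabla u_j|^q+\mu_j .
\end{equation}

By (S3), a subsequence of $u_j$ converges a.e., together with the gradients, to a $p$-superharmonic function $u\ge0$. By (S1), $u_*\le CV$. Since $\II\mu\in L^{s'}_\loc(\Om)$, it follows from \eqref{approx} and \eqref{uj} that the functions $|\nabla u_j|^q$ are locally equi-integrable. Hence $u$ is a local solution.

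It remains to check the boundary condition. If $q>p$, then \eqref{holder} and $u_*\le Cd^\theta$ show that $u$ is continuous and $u\le Cd^\theta$. If $q\le p$, let $h$ be $p$-harmonic with $0\le h\le u$. By Harnack's inequality $m=\sup_Sh/V$ is finite, and (B3) gives $m\le(1-\frac1K)m$. So $h=0$.
\end{proof}

For the converse part of Theorem \ref{T-super}, we need to pass from one global supersolution to local decay at every scale.

\begin{lemma}\label{L-local}
Let $\alpha_1>0$. Suppose that a continuous $w\in W^{1,p}_\loc(\Om)$ satisfies
\[
cd^{\alpha_1}\le w\le Cd^{\alpha_1},\qquad-\Delta_pw\ge c\,w^{p-1}d^{-p}
\]
with $c>0$. Then $\alpha(\Om)\ge\min\{\alpha_1,1\}$.
\end{lemma}

\begin{proof}
The hypotheses are scale invariant, so let $h$ be as in $(D_\alpha)$ with $\xi=0$ and $r=1$. Let $\psi$ be a cut-off supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. For $m\ge1$ and $\delta>0$ put
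\[
k=m\alpha_1+p,\qquad v=(h-\delta)^+,\qquad\Theta=v^{m+p-1}w^{-m}d^{-p}.
\]
Then $d^k\Theta\le C$. Also $\Theta$ is bounded in $\Om\cap B_{1/2}$, because $v$ vanishes near $\partial\Om\cap\overline{B_{1/2}}$.

Test the relations for $\lambda w$ and $h$ with $\psi^k\min\{(v-\lambda w)^+/\tau,1\}$, subtract, and let $\tau\to0$. This gives
\[
c\lambda^{p-1}\int_{\{v>\lambda w\}}\psi^kw^{p-1}d^{-p}\le\int_{\{v>\lambda w\}}\big(|\nabla v|^{p-1}+\lambda^{p-1}|\nabla w|^{p-1}\big)|\nabla\psi^k| .
\]
Multiplying by $\lambda^{m-1}$ and integrating in $\lambda$, we obtain
\[
\int\psi^k\Theta\le C\int\psi^{k-1}\Big[\Big(\frac vw\Big)^m|\nabla v|^{p-1}+\Big(\frac vw\Big)^{m+p-1}|\nabla w|^{p-1}\Big],
\]
with constants that may depend on $m$ but not on $\delta$.

Let $B=B_{d(y)/8}(y)$ meet $B_{1/4}$. Then $2B\subset B_{1/2}$. By (S2) for $v$ and (S1) for $w$, the integral of the bracket over $B$ is at most $Cd(y)\int_{2B}\Theta$. Summing over a Whitney covering and using Young's inequality, we find
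\[
\int\psi^k\Theta\le C\int_{\Om\cap B_{1/2}}(\psi+d)^{k-1}d\,\Theta\le\frac12\int\psi^k\Theta+C .
\]
We absorb the first term and let $\delta\to0$, which gives $\int_{\Om\cap B_{1/8}}h^{m+p-1}d^{-k}\le C$. By Harnack's inequality,
\[
h\le Cd^{\frac{k-n}{m+p-1}}\qquad\text{in }\Om\cap B_{1/16}.
\]
The exponent tends to $\alpha_1$ as $m\to\infty$, and $d(x)\le|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-super}]
(a)$\Rightarrow$(b). Take $V=d^\theta$, which is a barrier by Lemma \ref{L-power}. Then $V^{p-1}d^{n-p}=d^{n-s}$. By \eqref{morrey} and Theorem \ref{T-exist}, problem \eqref{R} is solvable whenever $[\mu]_\loc$ is small. Poincar\'e's inequality gives $[d^{-s}dx]_\loc<\infty$. So $d^{-s}dx$ is admissible, and $\Om$ is a Hardy domain by Lemma \ref{L-nec}.

The implication (b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Let $u$ be a solution with datum $\ep d^{-s}$. Comparison with a radial solution in $B_x$ gives $u\ge cd^\theta$. Summing \eqref{holder} along the segment from $x$ to a nearest boundary point gives $u\le Cd^\theta$. By Young's inequality,
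\[
|\nabla u|^p/u\le C|\nabla u|^pd^{-\theta}\le C(|\nabla u|^q+d^{-s}).
\]
Hence, for small $\eta>0$, the function $w=u^{1+\eta}$ satisfies
\begin{align*}
-\Delta_pw&=(1+\eta)^{p-1}u^{\eta(p-1)}\Big(|\nabla u|^q+\ep d^{-s}-\eta(p-1)\frac{|\nabla u|^p}u\Big)\\
&\ge c\,w^{p-1}d^{-p}.
\end{align*}
Lemma \ref{L-local} with $\alpha_1=(1+\eta)\theta$ shows that $\alpha(\Om)>\theta$.

The description of admissible measures follows from (b) and Lemma \ref{L-nec}.

Finally, let $\mu$ be finite, and return to the proof of Theorem \ref{T-exist}. Let $B=B_{3d(x)/4}(x)$. By \eqref{gj}, $I_1(g_j^{s'}|_B)\le C\ep^{s'-1}g_j$ on $B$. For $\varphi\in C_c^\infty(B)$ we have $|\varphi|^s\le CI_1(|\varphi|^{s-1}|\nabla\varphi|)$, and so
\[
\int|\varphi|^sg_j^{s'}\le C\ep^{s'-1}\int|\varphi|^{s-1}|\nabla\varphi|g_j\le C\ep^{s'-1}\Big(\int|\varphi|^sg_j^{s'}\Big)^{1/s'}\|\nabla\varphi\|_{L^s}.
\]
Thus $[g_j^{s'}dx]_\loc\le C\ep^{s'}$, and the data $\nu_j$ in \eqref{eqj} satisfy $[\nu_j]_\loc\le C\ep$. By Theorem \ref{T-grad} and \eqref{MV1},
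\[
\int_\Om|\nabla u_j|^q\le C\ep^{s'-1}\Big(\int_\Om\chi_j|\nabla u_j|^q+\mu(\Om)\Big).
\]
For small $\ep$ the sequence $u_j$ is therefore bounded in $W^{1,q}_0(\Om)$, and so $u\in W^{1,q}_0(\Om)$.
\end{proof}

\section{Proofs of Theorem \ref{T-average} and Corollary \ref{C-dich}}\label{S5}

In this section $p\ne2$ and $\Om$ is a $C^1$ domain. We use the following result of Wolff \cite{Wo} for $p>2$ and Lewis \cite{Le} for $p<2$.

\begin{lemma}\label{L-Wolff}
There is a bounded Lipschitz function $\Phi$ on $\RR\times[0,\infty)$ which is $p$-harmonic in the open half-plane and $1$-periodic in the first variable, such that $\Phi(\cdot,y)\to0$ uniformly as $y\to\infty$ and $\int_0^1\Phi(x,0)\,dx>0$.
\end{lemma}

Put $\phi=\Phi(\cdot,0)$. After multiplying $\Phi$ by a small positive number, we have
\[
|\Phi|\le\tfrac12,\qquad\Lip\phi\le1,\qquad b:=\int_0^1\frac{dx}{1+\phi(x)}<1 .
\]
Fix $\vartheta\in(\frac12,1)$ with $b<\vartheta^2$.

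We need an $n$-dimensional local form of the fact that fast oscillations of $\phi$ are not seen from the interior; compare \cite{Wo}. Let $B_R^+=B_R\cap\{y_n>0\}$.

\begin{lemma}\label{L-homog}
For every $\delta>0$ there is $R>1$ with the following property. Let $t\in[0,1]$, $c\in\RR$ and $0<\ell\le1/R$. Let $h:B_R^+\to[0,26]$ be $p$-harmonic and continuous up to $\{y_n=0\}$, with $h\le1+t\phi(y_1/\ell+c)$ there. Then $h(\sigma e_n)\le1+\delta$ for $\frac12\le\sigma\le1$.
\end{lemma}

\begin{proof}
Choose $T$ with $|\Phi(\cdot,T)|\le\delta/4$. We first claim that $h(Te_n)\le1+\delta/2$ whenever the hypotheses on $h$ hold with $\ell=1$ in $B_{R_1}^+$, provided $R_1$ is large.

If not, a limit of counterexamples gives a bounded $p$-harmonic function $h$ in the half-space with $h(Te_n)\ge1+\delta/2$. Let $\Psi(y)=1+t\Phi(y_1+c,y_n)$, with the limiting values of $t$ and $c$. By the boundary H\"older estimate, $h\le\Psi+o(1)$ uniformly as $y_n\to0$.

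The function $\bar h=\sup_{z\in\mathbb Z^{n-1}}h(\cdot+(z,0))$ obeys the same bound and is a periodic subsolution. Moreover, $|\nabla\bar h|+|\nabla\Psi|\le C/y_n$. Let $\eta>0$. On a period cell, test with $(\bar h-\Psi-\eta)^+$ times a cut-off in $y_n$ that drops from $1$ to $0$ on $[L,2L]$. This gives
\[
\int_{\{\bar h>\Psi+\eta,\ y_n<L\}}\big\langle|\nabla\bar h|^{p-2}\nabla\bar h-|\nabla\Psi|^{p-2}\nabla\Psi,\nabla\bar h-\nabla\Psi\big\rangle\le CL^{1-p}.
\]
Letting $L\to\infty$ and then $\eta\to0$, we get $h\le\Psi$. This is a contradiction, and the claim follows.

By scaling and translation, the claim gives $h\le1+\delta/2$ on $\{y_n=T\ell,\ |y'|\le R/2\}$ when $R$ is large. Comparison in the half-ball above this disc gives $h(\sigma e_n)\le1+\delta/2+C/R$.
\end{proof}

Let $X=\{1,2\}\times(\RR/\mathbb Z)^{\mathbb N}$, and let $\mathbb P$ be the product of the uniform measures.

\begin{proposition}\label{P-random}
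There is $\beta_0=\beta_0(n,p)>0$ with the following property. For $0\le\beta\le\beta_0$ there are $K,c>0$ and $K$-barriers $V_\omega\le Kd^{-\beta}$, $\omega\in X$, such that $V_\omega(x)$ is continuous in $\omega$ and
\begin{equation}\label{prob}
\mathbb P\{V_\omega(x)\ge c\,d(x)^{-\beta}\}\ge\tfrac38\qquad\text{for every }x\in\Om .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1. The construction.} Let $\rho=\rho(n,p)\le\frac1{16}$ be small, to be fixed in Step 3, and define $\beta_0$ by $\rho^{\beta_0}=\vartheta$. Put $r_k=\rho^k$ and $\ell_k=\sqrt\rho\,r_k$.

Let $\mathbf n$ be the inner unit normal of $\partial\Om$. The compact sets $\{|\mathbf n_i|\ge\frac9{10}\}$, $i=1,2$, are disjoint. So there are Lipschitz functions $\zeta_1,\zeta_2:\RR^n\to[0,1]$ with $\max\{\zeta_1,\zeta_2\}\equiv1$ such that $\zeta_i$ vanishes on the $i$-th set. Let $\tau$ equal $1$ on $[0,\frac14]$, equal $0$ on $[\frac12,\infty)$, and be affine in between. Let $k_0$ be large, so that in particular $\Lip\zeta_i\le1/\ell_{k_0}$.

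For $\omega=(i,\omega_1,\omega_2,\dots)$, define functions on $\RR^n$ by $f_{k_0}=1$ and
\[
g_k=\rho^{\beta(k-k_0)}f_k,\qquad t_k=\zeta_i\,\tau(g_k),\qquad f_{k+1}=\vartheta f_k\,\big(1+t_k\,\phi(x_i/\ell_k+\omega_k)\big).
\]
Set $V_\omega=f_k$ on $\{r_{k+1}<d\le r_k\}$ for $k\ge k_0$, and $V_\omega=1$ on $\{d>r_{k_0}\}$. Let $S$ be the union of the layers $S_k=\{x\in\Om:d(x)=r_k\}$, $k\ge k_0$.

If $g_k\ge\frac12$, then $g_{k+1}\le g_k$. Otherwise $g_{k+1}\le\frac34$. Hence $g_k\le1$ for all $k$, and $V_\omega\le Cd^{-\beta}$. Also $f_{k+1}\ge f_k/4$, so $V_\omega\ge cd^{1/2}$ and (B2) holds.

The numbers $L_k=\Lip\log f_k$ satisfy $\Lip t_k\le\Lip\zeta_i+2L_k$ and $L_{k+1}\le3L_k+3/\ell_k$. By induction,
\begin{equation}\label{lip}
L_k\le4/\ell_{k-1}\quad(k\ge k_0),\qquad\Lip t_k\le9/\ell_{k-1}\quad(k>k_0).
\end{equation}
This gives (B1). Moving from $x$ towards a nearest boundary point, we see that $S$ meets $N_K(x)$ when $K$ is large.

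\medskip
\textbf{2. Proof of \eqref{prob}.} Fix $x$, and condition on an index $i$ with $\zeta_i(x)=1$. The phase $\omega_k$ is independent of $g_k(x)$, and $\vartheta\rho^\beta\ge\vartheta^2$. If $g_k(x)\le\frac14$, then $t_k(x)=1$. Otherwise $g_{k+1}(x)\ge\frac1{32}$. Hence
\[
\mathbb E\,g_{k+1}(x)^{-1}\le\frac b{\vartheta^2}\,\mathbb E\,g_k(x)^{-1}+32 .
\]
Since $b<\vartheta^2$, these expectations are bounded uniformly in $k$ and $x$. By Markov's inequality, $g_k(x)\ge c$ with conditional probability at least $\frac34$. This proves \eqref{prob}.

\medskip
\textbf{3. Proof of (B3).} We show that, for suitable $k_0$ and $K$, property (B3) holds for all $\omega$ and all $x\in S_k$ with $k>k_0$. Suppose not. Then, for a sequence $k_0=K\to\infty$, there are $\omega$, $k>k_0$, $x\in S_k$ and $h$ violating (B3).

Move a boundary point nearest to $x$ to the origin, dilate by $1/r_k$, and rotate so that $x=e_n$. Since $\Om$ is $C^1$, the domains converge to $\{y_n>0\}$. Along a subsequence, $h/f_k(x)$ converges to a positive $p$-harmonic function $H$ in this half-space with $H(e_n)=1$.

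By \eqref{lip}, we may also assume that $f_{k+l}/f_k(x)\to F_l$ for $l=-1,0,1$ and that $t_k\to t$, locally uniformly. Then
\begin{gather*}
H\le F_{-1}\ \text{ on }\{y_n=1/\rho\},\qquad H\le F_1\ \text{ on }\{y_n=\rho\},\\
F_1=\vartheta F_0\big(1+t\,\phi(a\cdot y/\sqrt\rho+c)\big),\qquad F_0(e_n)=1,\\
\Lip\log F_{-1}\le4\rho^{3/2},\qquad\Lip\log F_0\le4\sqrt\rho,\qquad\Lip t\le9\sqrt\rho .
\end{gather*}
Here $a=(a',a_n)$ is a unit vector. By the choice of $\zeta_i$, either $t\equiv0$ or $|a'|\ge\frac13$.

We first bound $H$ in the slab $\{\rho\le y_n\le1/\rho\}$. We have $F_{-1}(e_n)\le4$ and $F_1\le\frac94F_{-1}$. So, for small $\rho$, $H\le12$ on both faces of the slab where $|y'|\le\rho^{-5/4}$. Between these faces $H\le\rho^{-C}$, by Harnack's inequality in the half-space.

The subsolution $(H-12)^+$ vanishes on the faces. Its supremum therefore drops by a fixed factor whenever the lateral radius decreases by $C/\rho$. Hence, for small $\rho$,
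\[
H\le12+\rho^{-C}e^{-c\rho^{-1/4}}\le13\qquad\text{for }\rho\le y_n\le1/\rho,\ |y'|\le1/\rho .
\]

Now fix $\delta$ with $\vartheta(1+\delta)<1$, and let $R$ be given by Lemma \ref{L-homog}. On the disc $\{y_n=\rho,\ |y'|\le R\}$ we have, for small $\rho$,
\[
H\le\vartheta(1+CR\sqrt\rho)\big(1+t(e_n)\,\phi(a'\cdot y'/\sqrt\rho+c')\big).
\]
After a rotation in $y'$, Lemma \ref{L-homog} applies to $H(\cdot+\rho e_n)/(\vartheta(1+CR\sqrt\rho))$, with $\ell\le3\sqrt\rho$. It gives
\[
1=H(e_n)\le\vartheta(1+CR\sqrt\rho)(1+\delta).
\]
This is false once $\rho=\rho(n,p)$ is small enough.

The numbers $k_0$ and $K$ are now fixed, and only the layer $S_{k_0}$ remains. Since $t_{k_0}=0$, we have $V_\omega=\vartheta$ on $S_{k_0+1}$. Enlarge $K$ so that $1-\frac1K\ge\vartheta$ and $N_K(x)\supset\{d\ge r_{k_0+1}\}$ for all $x\in S_{k_0}$. Then (B3) on $S_{k_0}$ follows from the maximum principle.
\end{proof}

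Put $w_\omega=(V_\omega d^\beta)^{p-1}$. These weights are uniformly bounded, and \eqref{prob} shows that
\begin{equation}\label{cover}
\int_Aw_\omega(x)\,d\mathbb P(\omega)\ge c>0\qquad\text{whenever }x\in\Om\text{ and }\mathbb P(A)\ge\tfrac34 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-average}]
By Lemma \ref{L-nec}, solvable data satisfy \eqref{trace} with a uniform constant. Hence so do their averages.

For the converse, let $q_0=p-\beta_0/(1+\beta_0)$, so that $\beta:=-\theta\in[0,\beta_0]$. Suppose that $[\mu]<\infty$, and set
\[
\mu_\omega=\ep\,\frac{w_\omega}{\bar w}\,\mu,\qquad\text{where }\bar w=\int_Xw_\omega\,d\mathbb P\ge c .
\]
The average of the measures $\mu_\omega$ is $\ep\mu$, and $[\mu_\omega]\le C\ep[\mu]$. By (B1) and \eqref{morrey},
\[
\mu_\omega(B_x)\le C\ep[\mu]\,w_\omega(x)d(x)^{n-s}=C\ep[\mu]\,V_\omega(x)^{p-1}d(x)^{n-p}.
\]
Thus Theorem \ref{T-exist} applies to every $\mu_\omega$ if $\ep$ is small.
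\end{proof}

\begin{proof}[Proof of Corollary \ref{C-dich}]
Denote the supremum in \eqref{linear} by $\mathcal N(\mu)$. We claim that
\begin{equation}\label{closed}
\mathcal N(w_\omega\mu)<\infty\ \text{ for all }\omega\in X\quad\Longrightarrow\quad\mathcal N(\mu)<\infty .
\end{equation}
Indeed, $\omega\mapsto\mathcal N(w_\omega\mu)$ is lower semicontinuous by Fatou's lemma. If it is finite everywhere, then it is bounded on a set $A$ with $\mathbb P(A)\ge\frac34$. Now use \eqref{cover} and Fubini's theorem.

\medskip
(i) For $q>p$, admissibility is equivalent to $[\mu]<\infty$ by Theorem \ref{T-super}, since $q(\Om)=\infty$.

Let $q\le p$, so that $s\ge p$ and $\theta\le0$. Take $\beta=0$ and $\mu=d^{-p}dx$. Then $[\mu]_\loc<\infty$ and $(w_\omega\mu)(B_x)\le CV_\omega(x)^{p-1}d(x)^{n-p}$. By Theorem \ref{T-exist}, every $w_\omega\mu$ is admissible.

However, $\mu$ is not admissible. If $u\ge0$ were $p$-superharmonic with $-\Delta_pu\ge\ep d^{-p}$, then comparison with a radial solution in $B_x$ would give $u(x)\ge\inf_\Om u+c\ep^{1/(p-1)}$ for every $x$, which is impossible. In view of \eqref{closed}, this proves (i).

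\medskip
(ii) Let $\beta=-\theta>0$, and take $q$ so close to $p$ that $q\ge\max\{1,q_0\}$ and $s+\beta<n$. Fix $\xi\in\partial\Om$, put $R_i=2^{-i}$, and let
\[
G_i=\{x\in\Om\cap B_{R_i}(\xi):\ R_i/i<d(x)<4R_i/i\}.
\]
Let $f=d^{-s}$ on $\bigcup_iG_i$ and $f=0$ elsewhere. Then
\[
\int_\Om d^{-\beta}f\le C\sum_ii^{s+\beta}R_i^{n-s-\beta}<\infty ,
\]
and in particular $f\in L^1(\Om)$.

For small $\ep$, Theorem \ref{T-exist} applies to the datum $\ep w_\omega f\le\ep W/d$, with $V=V_\omega$. In its proof we now have $g_j\le C\ep W$. So \eqref{uj} gives $|\nabla u_j|^\kappa\le C\ep^{s'-1}/d$ and $u_j\le Cd^{-\beta}$. Testing \eqref{eqj} with $u_j$, we obtain
\[
\int_\Om|\nabla u_j|^p\le C\ep^{s'-1}\int_\Om|\nabla u_j|^{p-1}\frac{u_j}d+C\int_\Om d^{-\beta}f .
\]
By Hardy's inequality in $W^{1,p}_0(\Om)$, the sequence $u_j$ is bounded in that space when $\ep$ is small. Its limit is a solution of finite energy with integrable right-hand side, hence a renormalized solution.

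By \eqref{closed}, it remains to show that no datum $\ep f$ has a renormalized solution $u$. Such a solution has a nonnegative $p$-superharmonic representative, which is a local solution. Comparison with radial solutions gives
\[
u\ge m_i:=c\,(R_i/i)^{-\beta}\qquad\text{on }\{2R_i/i\le d\le3R_i/i\}\cap B_{R_i/2}(\xi),
\]
with $c>0$ independent of $i$.

Consider the function on $B_{R_i/2}(\xi)$ which equals $\min\{u,m_i\}$ on $\Om\cap\{d>2R_i/i\}$ and $m_i$ elsewhere. It is a nonnegative supersolution, and it equals $m_i$ on a fixed proportion of $B_{R_i/4}(\xi)$. By (S1), for large $i$,
\[
u_*(x_i)\ge c\,m_i=c'\,i^\beta R_i^{-\beta},\qquad\text{where }x_i=\xi+\tfrac1{16}R_i\mathbf n(\xi).
\]
On the other hand, Lemma \ref{L-nec}, \eqref{morrey} and Poincar\'e's inequality show that the mean oscillation of $u$ on $B_x$ is at most $Cd(x)^{-\beta}$. Summing over a chain of such balls along the normal at $\xi$ gives $u_*(x_i)\le C(u)+CR_i^{-\beta}$. For large $i$ the two bounds are incompatible.
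\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\RR^n$}, J. London Math. Soc. (2) 34 (1986).
\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro and L. V\'eron, \emph{Remarks on some quasilinear equations with gradient terms and measure data}, Contemp. Math. 595 (2013); arXiv:1211.6542.
\bibitem{DP} A. Dall'Aglio and A. Porretta, \emph{Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina and A. Prignet, \emph{Renormalized solutions of elliptic equations with general measure data}, Ann. Scuola Norm. Sup. Pisa (4) 28 (1999).
\bibitem{DZ} H. Dong and H. Zhu, \emph{Gradient estimates for singular $p$-Laplace type equations with measure data}, J. Eur. Math. Soc. 26 (2024).
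\bibitem{DM} F. Duzaar and G. Mingione, \emph{Gradient estimates via linear and nonlinear potentials}, J. Funct. Anal. 259 (2010).
\bibitem{FV} M. Frazier and I. E. Verbitsky, \emph{Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage}, Ann. Inst. Fourier 67 (2017).
\bibitem{HMV} K. Hansson, V. G. Maz'ya and I. E. Verbitsky, \emph{Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. 37 (1999).
\bibitem{Ha} T. Hara, \emph{Strong barriers for weighted quasilinear equations}, Ann. Fenn. Math. 49 (2024).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{Degenerate elliptic equations with measure data and nonlinear potentials}, Ann. Scuola Norm. Sup. Pisa (4) 19 (1992).
\bibitem{KuM} T. Kuusi and G. Mingione, \emph{Linear potentials in nonlinear potential theory}, Arch. Ration. Mech. Anal. 207 (2013).
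\bibitem{Le} J. L. Lewis, \emph{Note on a theorem of Wolff}, in: Holomorphic Functions and Moduli I, Springer, 1988.
\bibitem{LMW} J. G. Llorente, J. J. Manfredi and J.-M. Wu, \emph{$p$-harmonic measure is not additive on null sets}, Ann. Sc. Norm. Super. Pisa (5) 4 (2005).
\bibitem{MZ} J. Mal\'y and W. P. Ziemer, \emph{Fine Regularity of Solutions of Elliptic Partial Differential Equations}, Amer. Math. Soc., 1997.
\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995).
\bibitem{NP1} Q.-H. Nguyen and N. C. Phuc, \emph{Good-$\lambda$ and Muckenhoupt--Wheeden type bounds in quasilinear measure datum problems, with applications}, Math. Ann. 374 (2019); arXiv:1807.04850.
\bibitem{NP2} Q.-H. Nguyen and N. C. Phuc, \emph{Quasilinear Riccati type equations with oscillatory and singular data}, Adv. Nonlinear Stud. 20 (2020); arXiv:2003.03724.
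\bibitem{NP3} Q.-H. Nguyen and N. C. Phuc, \emph{Existence and regularity estimates for quasilinear equations with measure data: the case $1<p\le\frac{3n-2}{2n-1}$}, Anal. PDE 15 (2022); arXiv:2003.03725.
\bibitem{NP4} Q.-H. Nguyen and N. C. Phuc, \emph{A comparison estimate for singular $p$-Laplace equations and its consequences}, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{Ph1} N. C. Phuc, \emph{Quasilinear Riccati type equations with super-critical exponents}, Comm. Partial Differential Equations 35 (2010).
\bibitem{Ph2} N. C. Phuc, \emph{Nonlinear Muckenhoupt--Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations}, Adv. Math. 250 (2014); arXiv:1309.1064.
\bibitem{Wo} T. H. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. 102 (2007).
\end{thebibliography}
\end{document}
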